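\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dT}{\mathsf{d}_{\T^d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\bra}[1]{\left(#1\right)}
\newcommand{\braq}[1]{\left[#1\right]}

\title[Wasserstein Asymptotics for fBm: a Second Moment Proof]{A Second Moment Proof of the Wasserstein Asymptotics for Fractional Brownian Motion on a Flat Torus}
\author{Claude}
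\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huesmann, Mattesini and Trevisan on the rate at which the empirical measure of a fractional Brownian motion on a flat torus approaches the uniform measure, in the Wasserstein distance of any order $p\ge1$. Their estimates for Fourier sums of arbitrary order are replaced by one conditional second moment, which controls all the other moments through the John--Nirenberg inequality. A single computation covers every $p$ and all three regimes of the theorem. It also gives an exponential tail bound, and two-sided rates for the process sampled at discrete times.
\end{abstract}

\maketitle

\section{Introduction}

The empirical measure of a process $(X_t)_{t\ge0}$,
\[
\frac1T\int_0^T\delta_{X_t}\,\d t,
\]
records the fraction of the time interval $[0,T]$ that the trajectory spends in each region of the state space. For an ergodic process it converges as $T\to\infty$, and the speed of convergence reflects both the dimension of the space and the roughness of the path.

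\medskip
This speed can be measured by the Wasserstein distance $W_p$, that is, by the cost of transporting the empirical measure onto its limit. The model result is due to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, who found a logarithmic correction for independent points in dimension two. For diffusions on compact manifolds, the critical dimension is four \cite{WZ,WWZ}.

\medskip
Huesmann, Mattesini and Trevisan \cite{HMT} determined the rates for fractional Brownian motion (fBm) on $\T^d=\R^d/\Z^d$, where the Markov property is not available. The purpose of this note is to derive their theorem from a computation of second moments.

\subsection*{Main result}
For $d\ge1$ and $H\in(0,1)$, set
\begin{equation}\label{eq:rate}
r_T=\begin{cases}
T^{-1/2} & \text{if } d<2+\frac1H,\\
\bra{\log T/T}^{1/2} & \text{if } d=2+\frac1H,\\
T^{-\frac1{d-1/H}} & \text{if } d>2+\frac1H.
\end{cases}
\end{equation}
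We prove the following statement, which is \cite[Theorem 1.1]{HMT}.\footnote{We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. The constants $c,C>0$ depend at most on $d$, $H$ and the exponent $p$, and may change from line to line. Results of \cite{HMT} are numbered as in the arXiv version.}

\begin{theorem}\label{thm:main}
Let $B$ be a fractional Brownian motion on $\T^d$ with Hurst index $H\in(0,1)$, and let $\mu_T=\frac1T\int_0^T\delta_{B_t}\,\d t$. For every $p\ge1$ and all sufficiently large $T$,
\[
\Ex\braq{W_p^p\bra{\mu_T,\mathcal L^d_{\T^d}}}\sim r_T^{\,p},
\]
where $\mathcal L^d_{\T^d}$ is the uniform probability measure on $\T^d$.
\end{theorem}

\subsection*{Comments on proof technique}
Like \cite{HMT}, we use the PDE method of Ambrosio, Stra and Trevisan \cite{AST}; see also \cite{BL}. One smooths $\mu_T$ at the scale $r_T$ into a density $\rho$ and solves $-\Delta u=\rho-1$. The theorem then follows from
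\[
\Ex\braq{\norm{\nabla u}_{L^2}^2}\gtrsim r_T^2
\qquad\text{and}\qquad
\Ex\braq{\norm{\nabla u}_{L^p}^p}\lesssim r_T^{\,p}\quad\text{for all }p.
\]
This reduction and the first inequality are known, and we include brief proofs. The difficulty lies in the second inequality, which both halves of the theorem require.

\medskip
In \cite[Lemmas 3.1 and 3.5, Proposition 3.6]{HMT}, the $p$-th moment is expanded as a sum over $p$ frequencies and over the orderings of $p$ times. An induction removes the terms in which a partial sum of the frequencies vanishes. The rest is bounded by a multilinear Young inequality, whose exponents are chosen and checked in five cases. Li and Wu \cite{LW} follow the same route for subordinated fBm. Other methods are known for other processes. Wu and Zhu \cite{WuZ} give a different moment computation for certain random walks on the circle. For diffusions, Wang, Wu and Zhu \cite{WWZ} use a Bernstein inequality for additive functionals; this is close to our argument in spirit, but relies on the Dirichlet form of a Markov process. The criteria of Pag\`es and Panloup \cite{PP} do apply to non-Markov processes, but give in general slower rates than \eqref{eq:rate}.

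\medskip
We fix a point $x$ and regard $\nabla u(x)$ as the final value of an additive functional $(A_t)_{t\le T}$ of the path. By the John--Nirenberg inequality for processes, an elementary stopping time lemma proved below, it is enough to bound the second moment of $A_T-A_s$ given the past at time $s$. The idea of avoiding a high moment expansion in this way is taken from L\^e \cite{Le}, who used it to reprove an estimate of Davie; see \cite{BLM} for applications to equations driven by fBm.

\medskip
What is new here is that, in the transport problem, this reduction loses nothing, not even a logarithm in the critical dimension. The conditional second moment is a sum over two frequencies. Its diagonal is the sum that determines $r_T$. The off-diagonal part is dominated by the diagonal, just because all frequencies are at most $1/r_T$: see \eqref{eq:off-diagonal}. Thus no moment of order higher than two is computed, and the three regimes enter only through the size of one series.

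\medskip
No result of \cite{HMT} is used. Apart from basic calculus with flows and Lipschitz functions, we quote only the Hardy--Littlewood maximal inequality and the Mandelbrot--Van Ness formula for fBm.

\subsection*{Open questions}
The questions raised in \cite{HMT} on the state space $\R^d$, on limiting constants and on $p=\infty$ are not addressed here. Concerning their question on concentration, Remark~\ref{rem:tail} shows that $W_p/r_T$ has an exponential tail, uniformly in $T$. Our argument does not determine the size of its fluctuations around the mean.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} fixes the notation and proves three known lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:discrete}, which is not needed for the main result, applies the same argument to discrete samples.

\section{Notation and preliminary results}\label{sec:notation}

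The torus carries the distance $\dT(x,y)=\min_{k\in\Z^d}|x-y-k|$, and functions on $\T^d$ are also viewed as periodic functions on $\R^d$. We do not distinguish a density from the measure it defines, so that $\mathcal L^d_{\T^d}$ is written as $1$.

\subsection{Fourier analysis}
For a probability measure $\mu$ on $\T^d$ and $\xi\in\Z^d$, let $\hat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,\d\mu(x)$.

We smooth with a band-limited kernel, as is customary for Berry--Esseen inequalities (see e.g.\ \cite{Borda}), so that all sums are finite. Fix an even $\psi\in C^\infty_c(\R^d)$ with $\int\psi^2=1$, positive on $\{|\xi|<1/2\}$ and zero elsewhere. Then $\varphi=\hat\psi^2$ is a probability density on $\R^d$ with finite moments of all orders, and $\hat\varphi=\psi*\psi$ is positive on $\{|\xi|<1\}$ and zero elsewhere.

Given $\mu$ and $N\ge2$, let $\rho$ be the law on $\T^d$ of $X+Z/N$, where $X$ and $Z$ are independent with laws $\mu$ and $\varphi$. Since $\hat\rho(\xi)=\hat\varphi(\xi/N)\hat\mu(\xi)$, the density $\rho$ is a trigonometric polynomial. Put $\Lambda=\{\xi\in\Z^d:0<|\xi|\le N\}$. A solution $u$ of $-\Delta u=\rho-1$ satisfies
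\begin{equation}\label{eq:K}
\nabla u=K*\mu,\qquad
K(x)=\sum_{\xi\in\Lambda}\hat K(\xi)e^{2\pi i\xi\cdot x},\qquad
\hat K(\xi)=\frac{i\xi}{2\pi|\xi|^2}\,\hat\varphi(\xi/N).
\end{equation}
The kernel $K$ takes values in $\R^d$, and
\begin{equation}\label{eq:K-bounds}
|\hat K(\xi)|\le\frac1{|\xi|}\quad\text{for }\xi\in\Lambda,
\qquad
|\hat K(\xi)|\gtrsim\frac1{|\xi|}\quad\text{for }0<|\xi|\le N/2.
\end{equation}

\subsection{Wasserstein distance}
For $p\ge1$, the distance $W_p(\mu,\nu)$ is the infimum of $\Ex[\dT(X,Y)^p]^{1/p}$ over all pairs $(X,Y)$ with marginal laws $\mu$ and $\nu$. In particular $W_1\le W_p$, and $\int f\,\d(\mu-\nu)\le L\,W_1(\mu,\nu)$ if $f$ is $L$-Lipschitz.

The next lemma is the usual comparison between $W_p$ and $\nabla u$, cf.\ \cite[Lemma 2.1]{HMT}. The first bound goes back to Peyre \cite{Peyre} and Ledoux \cite{Ledoux}, and we prove it with Moser's flow \cite{Moser}. The second uses Lipschitz truncation \cite{AF}, as in \cite{AST,WZ}.

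\begin{lemma}\label{lem:transport}
Let $\mu$, $N$ and $u$ be as above. For every $p\ge1$ and $\lambda>0$,
\begin{align}
W_p(\mu,1)&\lesssim N^{-1}+\norm{\nabla u}_{L^p},\label{eq:upper}\\
\norm{\nabla u}_{L^2}^2&\lesssim\lambda\,W_1(\mu,1)+\lambda^{-2}\norm{\nabla u}_{L^4}^4.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
The pair $(X,X+Z/N)$ shows that $W_p(\mu,\rho)\lesssim1/N$. For $0\le t<1$, let $\rho_t=1-t+t\rho\ge1-t$ and $v_t=\nabla u/\rho_t$. The field $v_t$ is smooth and $\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0$, so its flow carries $1$ to $\rho_t$. By Minkowski's inequality,
\[
W_p(\rho_t,1)\le\int_0^t\bra{\int_{\T^d}|v_s|^p\rho_s}^{1/p}\d s
\le\norm{\nabla u}_{L^p}\int_0^1(1-s)^{\frac1p-1}\,\d s=p\norm{\nabla u}_{L^p}.
\]
Letting $t\to1$ and using the triangle inequality, we get \eqref{eq:upper}.

\medskip
For \eqref{eq:lower}, let $m(x)$ be the supremum of the averages of $|\nabla u|$ over the Euclidean balls $D(x,\delta)$, $\delta>0$. Then $|\nabla u|\le m$, and the Hardy--Littlewood inequality \cite[Chapter I]{Stein}, in its periodic form, states that $\norm{m}_{L^4}\lesssim\norm{\nabla u}_{L^4}$. Integrating $\nabla u$ along the segments issuing from $x$, we see that the average of $|u-u(x)|$ over $D(x,\delta)$ is at most $\delta\,m(x)$. Take $\delta=|x-y|$ and average the inequality $|u(x)-u(y)|\le|u(z)-u(x)|+|u(z)-u(y)|$ over $z\in D(x,\delta)\subseteq D(y,2\delta)$. This gives
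\[
|u(x)-u(y)|\lesssim|x-y|\,\bra{m(x)+m(y)}.
\]
Hence $u$ is $C\lambda$-Lipschitz on $\{m\le\lambda\}$, and it agrees on this set with a $C\lambda$-Lipschitz function $f$ on $\T^d$. Almost everywhere, $\nabla f=\nabla u$ on $\{m\le\lambda\}$ and $|\nabla u-\nabla f|\lesssim m$ on $\{m>\lambda\}$. An integration by parts yields
\[
\begin{split}
\norm{\nabla u}_{L^2}^2&=\int_{\T^d}f\,(\rho-1)+\int_{\{m>\lambda\}}(\nabla u-\nabla f)\cdot\nabla u\\
&\lesssim\lambda\,W_1(\rho,1)+\int_{\{m>\lambda\}}m^2
\le\lambda\,W_1(\rho,1)+\lambda^{-2}\norm{m}_{L^4}^4.
\end{split}
\]
Finally $W_1(\rho,1)\le W_1(\mu,1)$, as one sees by adding the same independent vector $Z/N$ to both members of a pair with laws $\mu$ and $1$.
\end{proof}

\subsection{Fractional Brownian motion}
An fBm on $\R^d$ is a continuous centered Gaussian process $B$ with $B_0=0$, whose coordinates are independent and have increments of variance $|t-s|^{2H}$. An fBm on $\T^d$ is its projection, which we denote by the same letter. By \cite{MVN}, we may assume that
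\begin{equation}\label{eq:MVN}
B_t=c_H\int_{-\infty}^0\bra{(t-z)^{H-\frac12}-(-z)^{H-\frac12}}\d\beta_z+c_H\int_0^t(t-z)^{H-\frac12}\,\d\beta_z,
\end{equation}
where $c_H>0$ and $\beta$ is a two-sided Brownian motion in $\R^d$. Let $\F_s$ be the completed $\sigma$-field generated by the increments of $\beta$ on $(-\infty,s]$. We need local non-determinism (see \cite{Xiao}) for two times only.

\begin{lemma}\label{lem:two-times}
For $0\le s\le t\le t'$ and $\xi,\eta\in\R^d$, almost surely,
\[
\Big|\Ex\big[e^{2\pi i(\eta\cdot B_{t'}-\xi\cdot B_t)}\,\big|\,\F_s\big]\Big|
\le e^{-c|\eta-\xi|^2(t-s)^{2H}}\,e^{-c|\eta|^2(t'-t)^{2H}}.
\]
\end{lemma}

\begin{proof}
Write $[Y]_s$ for the norm of $Y-\Ex[Y|\F_s]$ in $L^2(\Prob)$. This seminorm is non-increasing in $s$ and is bounded by the norm of $Y$. By \eqref{eq:MVN}, we have $[\xi\cdot B_t]_s=\kappa|\xi|(t-s)^H$ with $\kappa=c_H/\sqrt{2H}$.

Now let $Y=\eta\cdot B_{t'}-\xi\cdot B_t$. The variable $Y-\Ex[Y|\F_s]$ is Gaussian and independent of $\F_s$, so the left-hand side in the statement equals $\exp(-2\pi^2[Y]_s^2)$. First,
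\[
\kappa|\eta|(t'-t)^H=[Y]_t\le[Y]_s.
\]
Second, since $(\eta-\xi)\cdot B_t=Y-\eta\cdot(B_{t'}-B_t)$,
\[
\kappa|\eta-\xi|(t-s)^H\le[Y]_s+|\eta|(t'-t)^H\le(1+1/\kappa)[Y]_s.
\]
It remains to square and add these two inequalities.
\end{proof}

\subsection{The John--Nirenberg inequality}
The following lemma is classical, see \cite{SV,Geiss,Le}. It holds for an arbitrary filtration.

\begin{lemma}\label{lem:JN}
Let $(A_t)_{t\in[0,T]}$ be a continuous adapted process in $\R^d$ with $A_0=0$. Assume that, for some constant $\sigma>0$ and every $s\in[0,T]$,
\[
\Ex\big[\,|A_T-A_s|\,\big|\,\F_s\big]\le\sigma\quad\text{almost surely.}
\]
Then $\Prob(|A_T|>4k\sigma)\le2^{-k}$ for every integer $k\ge0$.
\end{lemma}

\begin{proof}
Every stopping time $\theta\le T$ satisfies
\[
\Ex\,|A_T-A_\theta|\le\sigma\,\Prob(\theta<T).
\]
If $\theta$ takes finitely many values, this follows from the assumption, used on each event $\{\theta=s\}$ with $s<T$. In general, round $\theta$ up to a multiple of $2^{-j}T$, which does not increase the right-hand side, and apply Fatou's lemma as $j\to\infty$.

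Let $\theta_k$ be the first time at which $|A_t|=4k\sigma$, or $T$ if there is none. Then $\theta_k\le\theta_{k+1}$, and $|A_{\theta_{k+1}}-A_{\theta_k}|\ge4\sigma$ on $\{\theta_{k+1}<T\}$. Therefore
\[
4\sigma\,\Prob(\theta_{k+1}<T)\le\Ex\,|A_T-A_{\theta_k}|+\Ex\,|A_T-A_{\theta_{k+1}}|\le2\sigma\,\Prob(\theta_k<T),
\]
and so $\Prob(|A_T|>4k\sigma)\le\Prob(\theta_k<T)\le2^{-k}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $N=1/r_T$, with $T\ge2$ so large that $N\ge2$, and let $u$ be associated with $\mu=\mu_T$ as in \eqref{eq:K}. For $\xi\ne0$ and $R\ge1$, define
\[
w(\xi)=|\xi|^{-1/H},\qquad S(R)=\sum_{\xi\in\Z^d,\ 0<|\xi|\le R}\frac{w(\xi)}{|\xi|^2}.
\]
The weight $w(\xi)$ is the time over which the frequency $\xi$ decorrelates: by scaling,
\begin{equation}\label{eq:time-integral}
\int_s^T e^{-c|\xi|^2(t-s)^{2H}}\,\d t\lesssim w(\xi)\qquad\text{for }0\le s\le T.
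\end{equation}
Summing over dyadic shells, we find that $S(R)$ is comparable to $1$, $\log(2R)$ and $R^{d-2-1/H}$, respectively, in the three cases of \eqref{eq:rate}. In each case,
\begin{equation}\label{eq:balance}
S(N/2)\sim S(N)\sim T/N^2.
\end{equation}
This is the only property of $r_T$ that we use. We now bound the second moment of $\nabla u$ from below, then all its moments from above, and conclude by Lemma~\ref{lem:transport}.

\subsection{Lower bound for the second moment}

\begin{lemma}\label{lem:second-moment}
We have $\Ex\big[\norm{\nabla u}_{L^2}^2\big]\gtrsim N^{-2}$.
\end{lemma}

\begin{proof}
For $\xi\in\Z^d\setminus\{0\}$,
\begin{equation}\label{eq:one-mode}
\Ex\braq{|\widehat{\mu_T}(\xi)|^2}=\frac1{T^2}\int_0^T\!\!\int_0^T e^{-2\pi^2|\xi|^2|t-s|^{2H}}\,\d s\,\d t\gtrsim\frac{w(\xi)}T.
\end{equation}
Indeed, the integrand is at least $e^{-2\pi^2}$ on the strip $|t-s|\le w(\xi)$, whose area is at least $Tw(\xi)$ because $w(\xi)\le1\le T$. Plancherel's identity, \eqref{eq:K-bounds} and \eqref{eq:balance} then give $\Ex\big[\norm{\nabla u}_{L^2}^2\big]\gtrsim S(N/2)/T\sim N^{-2}$.
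\end{proof}

\subsection{Upper bound for all moments}

\begin{proposition}\label{prop:moments}
For every $x\in\T^d$ and every integer $k\ge0$,
\begin{equation}\label{eq:tail}
\Prob\bra{|\nabla u(x)|>Ck/N}\le2^{-k},
\end{equation}
with $C=C(d,H)$. In particular, $\Ex\big[\norm{\nabla u}_{L^p}^p\big]\lesssim N^{-p}$ for every $p\ge1$.
\end{proposition}

\begin{proof}
Set $A_s=\frac1T\int_0^sK(x-B_t)\,\d t$, so that $A_T=\nabla u(x)$. By Lemma~\ref{lem:JN} and the Cauchy--Schwarz inequality, it is enough to show that, for every $s\in[0,T]$,
\begin{equation}\label{eq:conditional}
\Ex\big[\,|A_T-A_s|^2\,\big|\,\F_s\big]\lesssim N^{-2}.
\end{equation}
We write
\[
|A_T-A_s|^2=\frac2{T^2}\int_s^T\!\!\int_t^T K(x-B_t)\cdot\overline{K(x-B_{t'})}\,\d t'\,\d t
\]
and expand both factors by \eqref{eq:K}. Using \eqref{eq:K-bounds} and Lemma~\ref{lem:two-times}, and then \eqref{eq:time-integral}, we bound the left-hand side of \eqref{eq:conditional} by
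\begin{equation}\label{eq:two-frequencies}
\begin{split}
&\frac2{T^2}\sum_{\xi,\eta\in\Lambda}\frac1{|\xi||\eta|}\int_s^T e^{-c|\eta-\xi|^2(t-s)^{2H}}\int_t^T e^{-c|\eta|^2(t'-t)^{2H}}\,\d t'\,\d t\\
&\qquad\lesssim\frac1{T^2}\sum_{\eta\in\Lambda}\frac{w(\eta)}{|\eta|}\Bigg(\frac T{|\eta|}+\sum_{\xi\in\Lambda\setminus\{\eta\}}\frac{w(\eta-\xi)}{|\xi|}\Bigg),
\end{split}
\end{equation}
where the term $T/|\eta|$ comes from $\xi=\eta$.

In the inner sum, let $\zeta$ be the shorter of the vectors $\xi$ and $\eta-\xi$ (either one in case of a tie). Then $\zeta\in\Lambda$, and the summand is at most $w(\zeta)/|\zeta|$, since $w$ is radially decreasing. Each $\zeta$ arises from at most two values of $\xi$, namely $\zeta$ and $\eta-\zeta$. As $|\zeta|\le N$ and $|\eta|\le N$, we obtain from \eqref{eq:balance}
\begin{equation}\label{eq:off-diagonal}
\sum_{\xi\in\Lambda\setminus\{\eta\}}\frac{w(\eta-\xi)}{|\xi|}
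\le2\sum_{\zeta\in\Lambda}\frac{w(\zeta)}{|\zeta|}
\le2N S(N)\lesssim\frac TN\le\frac T{|\eta|}.
\end{equation}
Thus \eqref{eq:two-frequencies} is $\lesssim S(N)/T\sim N^{-2}$, which proves \eqref{eq:conditional} and hence \eqref{eq:tail}. The tail bound gives $\Ex[|\nabla u(x)|^p]\lesssim N^{-p}$, and we integrate over $x$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:upper} and Proposition~\ref{prop:moments},
\[
\Ex\braq{W_p^p(\mu_T,1)}\lesssim N^{-p}+\Ex\braq{\norm{\nabla u}_{L^p}^p}\lesssim N^{-p}=r_T^{\,p}.
\]
For the converse, take expectations in \eqref{eq:lower}. Lemma~\ref{lem:second-moment} and Proposition~\ref{prop:moments} with exponent $4$ provide $C_0=C_0(d,H)$ such that, for every $\lambda>0$,
\[
N^{-2}\le C_0\,\lambda\,\Ex\braq{W_1(\mu_T,1)}+C_0\,\lambda^{-2}N^{-4}.
\]
For $\lambda=\sqrt{2C_0}/N$ the last term equals $N^{-2}/2$, so that $\Ex[W_1(\mu_T,1)]\gtrsim1/N$. By Jensen's inequality,
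\[
\Ex\braq{W_p^p(\mu_T,1)}\ge\Ex\braq{W_1(\mu_T,1)}^p\gtrsim r_T^{\,p}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:tail}
For $q\ge p$, the bound \eqref{eq:tail} gives $\Ex\big[\norm{\nabla u}_{L^p}^q\big]\le\Ex\big[\norm{\nabla u}_{L^q}^q\big]\le(Cq/N)^q$, with $C$ independent of $q$. By \eqref{eq:upper} and Markov's inequality with $q$ proportional to $\lambda$, it follows that $\Prob\bra{W_p(\mu_T,1)>\lambda r_T}\le Ce^{-c\lambda}$ for all $\lambda>0$.
\end{remark}

\section{Two-sided rates for discrete-time samples}\label{sec:discrete}

For fBm sampled with a time step $\tau\sim T^{-\alpha}$, an upper bound on $W_1$ is given in \cite[Theorem 5.1]{HMT}; see also \cite{LW}. The proof above yields matching bounds for every $p$ and every step size. Let $a_n$ be the rate for $n$ independent uniform points, that is, $n^{-1/2}$ if $d=1$, $(\log n/n)^{1/2}$ if $d=2$, and $n^{-1/d}$ if $d\ge3$.

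\begin{theorem}\label{thm:discrete}
Let $T$ and the integer $n$ be larger than a constant depending on $d$ and $H$, and let $\tau=T/n$. For every $p\ge1$,
\[
\Ex\bigg[W_p^p\bigg(\frac1n\sum_{j=1}^n\delta_{B_{j\tau}},1\bigg)\bigg]\sim\max\{r_T,a_n\}^p.
\]
\end{theorem}

\begin{proof}
With $\bar t=\tau\lceil t/\tau\rceil$, the measure in the statement is $\frac1T\int_0^T\delta_{B_{\bar t}}\,\d t$. We repeat Section~\ref{sec:proof} with $B_{\bar t}$ and $\F_{\bar t}$ in place of $B_t$ and $\F_t$, and with
\[
w(\xi)=|\xi|^{-1/H}+\tau,\qquad N=\min\{1/r_T,1/a_n\}.
\]
The process $A$ is still continuous and adapted, and $w$ is still radially decreasing. It remains to check \eqref{eq:time-integral}, \eqref{eq:balance} and \eqref{eq:one-mode}, with $\bar t-\bar s$ in place of $t-s$.

The bound \eqref{eq:time-integral} follows from $\bar t-\bar s\ge(t-s-\tau)_+$ for $t\ge s$. For \eqref{eq:balance}, write
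\[
\frac{R^2S(R)}T=\frac{R^2}T\sum_{0<|\xi|\le R}|\xi|^{-2-1/H}+\frac{R^2}n\sum_{0<|\xi|\le R}|\xi|^{-2}.
\]
Both terms increase with $R\ge1$, and change by a bounded factor when $R$ is doubled. The first is comparable to $1$ at $R=1/r_T$ and the second at $R=1/a_n$, so their sum is comparable to $1$ at $R=N$ and at $R=N/2$.

For \eqref{eq:one-mode}, let $\delta=|\xi|^{-1/H}$. The integrand is $\gtrsim1$ on the set where $|\bar t-\bar s|\le2\delta$. This set contains $n$ disjoint squares of side $\tau$ along the diagonal and, if $\tau\le\delta$, the strip $|t-s|\le\delta$. Its area is therefore at least $T\max\{\tau,\delta\}\ge Tw(\xi)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
E.~Acerbi and N.~Fusco.
\newblock Semicontinuity problems in the calculus of variations.
\newblock {\em Arch. Rational Mech. Anal.}, 86:125--145, 1984.

\bibitem{AKT}
M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady.
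\newblock On optimal matchings.
\newblock {\em Combinatorica}, 4:259--264, 1984.

\bibitem{AST}
L.~Ambrosio, F.~Stra, and D.~Trevisan.
\newblock A PDE approach to a 2-dimensional matching problem.
\newblock {\em Probab. Theory Related Fields}, 173:433--477, 2019.

\bibitem{BL}
S.~G. Bobkov and M.~Ledoux.
\newblock A simple Fourier analytic proof of the AKT optimal matching theorem.
\newblock {\em Ann. Appl. Probab.}, 31:2567--2584, 2021.

\bibitem{Borda}
B.~Borda.
\newblock Berry--Esseen smoothing inequality for the Wasserstein metric on compact Lie groups.
\newblock {\em J. Fourier Anal. Appl.}, 27(2), 2021.

\bibitem{BLM}
O.~Butkovsky, K.~L\^e, and T.~Matsuda.
\newblock Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts.
\newblock arXiv:2611.16344, 2026.

\bibitem{Geiss}
S.~Geiss.
\newblock Weighted BMO and discrete time hedging within the Black--Scholes model.
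\newblock {\em Probab. Theory Related Fields}, 132:13--38, 2005.

\bibitem{HMT}
M.~Huesmann, F.~Mattesini, and D.~Trevisan.
\newblock Wasserstein asymptotics for the empirical measure of fractional Brownian motion on a flat torus.
\newblock {\em Stochastic Process. Appl.}, 155:1--26, 2023. arXiv:2205.01025.

\bibitem{Le}
K.~L\^e.
\newblock Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation.
\newblock arXiv:2210.15736, 2022.

\bibitem{Ledoux}
M.~Ledoux.
\newblock On optimal matching of Gaussian samples.
\newblock {\em Zap. Nauchn. Sem. POMI}, 457:226--264, 2017.

\bibitem{LW}
H.~Li and B.~Wu.
\newblock Wasserstein convergence for empirical measures of subordinated fractional Brownian motions on the flat torus.
\newblock arXiv:2305.01228, 2023.

\bibitem{MVN}
B.~B. Mandelbrot and J.~W. Van~Ness.
\newblock Fractional Brownian motions, fractional noises and applications.
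\newblock {\em SIAM Rev.}, 10:422--437, 1968.

\bibitem{Moser}
J.~Moser.
\newblock On the volume elements on a manifold.
\newblock {\em Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{PP}
G.~Pag\`es and F.~Panloup.
\newblock Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance.
\newblock arXiv:2605.05986, 2026.

\bibitem{Peyre}
R.~Peyre.
\newblock Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localisation of Wasserstein distance.
\newblock arXiv:1104.4631, 2011.

\bibitem{Stein}
E.~M. Stein.
\newblock {\em Singular Integrals and Differentiability Properties of Functions}.
\newblock Princeton University Press, 1970.

\bibitem{SV}
D.~W. Stroock and S.~R.~S. Varadhan.
\newblock {\em Multidimensional Diffusion Processes}.
\newblock Classics in Mathematics. Springer, 2006.

\bibitem{WWZ}
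F.-Y. Wang, B.~Wu, and J.-X. Zhu.
\newblock Sharp $L^q$-convergence rate in $p$-Wasserstein distance for empirical measures of diffusion processes.
\newblock arXiv:2408.09116, 2024.

\bibitem{WZ}
F.-Y. Wang and J.-X. Zhu.
\newblock Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds.
\newblock arXiv:1906.03422, 2019.

\bibitem{WuZ}
B.~Wu and J.-X. Zhu.
\newblock Wasserstein convergence rates for empirical measures of random subsequence of $\{n\alpha\}$.
\newblock arXiv:2411.15724, 2024.

\bibitem{Xiao}
Y.~Xiao.
\newblock Properties of local-nondeterminism of Gaussian and stable random fields and their applications.
\newblock {\em Ann. Fac. Sci. Toulouse Math.}, 15:157--193, 2006.

\end{thebibliography}

\end{document}
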